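\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\PW}{PW_{\Omega}}
\newcommand{\W}[1]{W_{2}^{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical Densities by Counting Dimensions]{A Short Proof of the
Density Theorem for Spectral Subspaces of Elliptic Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Klotz determined the critical density for sampling and
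interpolation in the spectral subspaces of a uniformly elliptic operator on
$\rd$ with slowly oscillating symbol. We give a short proof of their theorem.
The number of points in a large cube is compared with the dimension of a space
of trigonometric polynomials, by linear algebra and an estimate for one high
power of the operator. The proof needs no reproducing kernels, heat kernel
bounds, limit operators or compactifications, and it invokes no earlier density
theorem. It also applies to symbols that oscillate slowly only on average.
\end{abstract}

\maketitle

\section{Introduction}

A function in $L^2(\R)$ with Fourier transform supported in $[-\tau,\tau]$ is
determined by its values on $\frac{\pi}{\tau}\mathbb{Z}$, and these values can
be any square-summable sequence. How many points does an irregular set need for
the first property, and how many may it have for the second?

To make this precise, let $\mathcal H\subseteq L^2(\rd)$ be a closed subspace of
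continuous functions. One calls $S\subseteq\rd$ a \emph{set of stable sampling}
for $\mathcal H$ if there are $A,B>0$ with
\begin{equation}\label{eq:samp}
A\|f\|_2^2\le\sum_{s\in S}|f(s)|^2\le B\|f\|_2^2,\qquad f\in\mathcal H,
\end{equation}
and a \emph{set of interpolation} if every $c\in\ell^2(S)$ is the restriction
of some $f\in\mathcal H$. The size of $S$ relative to a measure $\mu$ is
expressed by the Beurling densities
\[
D_\mu^-(S)=\liminf_{r\to\infty}\inf_{x\in\rd}
\frac{\#(S\cap B_r(x))}{\mu(B_r(x))},\qquad
D_\mu^+(S)=\limsup_{r\to\infty}\sup_{x\in\rd}
\frac{\#(S\cap B_r(x))}{\mu(B_r(x))}.
\]
For Lebesgue measure we write $D^\pm(S)$. The classical answer is due to
Beurling \cite{Beu} and Landau \cite{Lan}.

\begin{thmA}
For the space of functions in $L^2(\R)$ with spectrum in $[-\tau,\tau]$, sets
of stable sampling satisfy $D^-(S)\ge\tau/\pi$, and sets of interpolation
satisfy $D^+(S)\le\tau/\pi$.
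\end{thmA}

This space is the spectral subspace of $-d^2/dx^2$ for the interval
$[0,\tau^2]$. More generally, for $\Omega>0$ consider
\[
H_a=-\sum_{j,k=1}^d\partial_j a_{jk}(x)\partial_k,\qquad
\PW(H_a)=\chi_{[0,\Omega]}(H_a)L^2(\rd),
\]
where the matrix symbol $a\in C_b^\infty(\rd,\mathbb C^{d\times d})$ is
Hermitian and positive definite and $H_a$ is uniformly elliptic. The symbol is
\emph{slowly oscillating} if $\nabla a(x)\to0$ as $|x|\to\infty$. Put
\[
d\nu(x)=(\det\re a(x))^{-1/2}\,dx,\qquad
\gamma=\frac{|B_1|}{(2\pi)^d}\,\Omega^{d/2}.
\]
Our purpose is to give a short proof of the main result of Gr\"ochenig and
Klotz \cite[Theorem~C]{GK}.

\begin{thmB}
Let $a$ be slowly oscillating and $S\subseteq\rd$.

(i) If $S$ is a set of stable sampling for $\PW(H_a)$, then
$D_\nu^-(S)\ge\gamma$.

(ii) If $S$ is a set of interpolation for $\PW(H_a)$, then
$D_\nu^+(S)\le\gamma$.
\end{thmB}

No separation of $S$ is assumed. In \cite{GK} the measure is written with
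$\det a$, which is the same thing for real symbols. For complex symbols the
real part is required, as we explain in Section~\ref{sec:pw}. The proof also
allows a weaker hypothesis on $a$.

\begin{corC}
Theorem~B remains true if slow oscillation is replaced by
\begin{equation}\label{eq:mean}
\lim_{r\to\infty}\ \sup_{x\in\rd}\ \frac1{|B_r|}\int_{B_r(x)}|\nabla a(z)|\,dz=0.
\end{equation}
\end{corC}

We turn to the earlier work.

\medskip
\textbf{Density theorems.} Landau's proof rests on the eigenvalues of a
concentration operator. Later proofs use a comparison with a lattice
\cite{RS,GR} or a trace computed from a dual frame \cite{NO}. The abstract
theorem of \cite{FGHKR} gives a critical density for reproducing kernel Hilbert
spaces whose kernel is suitably localized. Gr\"ochenig and Klotz derive
Theorem~B from that theorem. They bound the diagonal of the kernel with heat
kernel estimates, prove two localization properties with limit operators, and
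compute the averaged trace on the Higson compactification. To our knowledge
this has been the only proof of Theorem~B.

\textbf{Sampling in spectral subspaces.} Pesenson \cite{Pes} developed sampling
theory in spectral subspaces, and in \cite{PesW} he compared the number of
sampling points on a compact manifold with the number of eigenvalues, up to
constants. Sharp necessary densities on compact manifolds are due to
Ortega-Cerd\`a and Pridhnani \cite{OP}, who adapt Landau's operator. For
$\PW(H_a)$, Bownik and van Velthoven \cite{BV1,BV2} have used the kernel
properties of \cite{GK} to obtain sampling sets and sets of interpolation
arbitrarily close to the critical density.

\textbf{Variable bandwidth.} In dimension one, $\PW(H_a)$ models functions
whose bandwidth near $x$ is proportional to $a(x)^{-1/2}$. Density theorems for
eventually constant and for piecewise constant $a$ are proved in \cite{GKvb}
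and \cite{CGK}.

\medskip
\textbf{Methods.} We work with the operator $H_a$ instead of the kernel of its
spectral projection. Since $H_a$ is local, it almost commutes with a wide
cutoff, and no decay estimate for a kernel is needed.

\emph{Counting dimensions.} On a large cube we freeze the symbol and count the
exponentials of energy slightly below or slightly above $\Omega$, much as in
the classical proof of Weyl's law \cite[Ch.~VI]{CH}. That $H_a$ behaves at
infinity like an operator with constant coefficients is also the guiding idea
of \cite{GK}. If the cube contains too few points of $S$, a low-frequency
polynomial vanishes at all of them. If it contains too many, an interpolating
function has no low frequencies there. This use of linear algebra goes back to
Landau.

\emph{Powers of the operator.} Both alternatives are excluded by applying
$H_a^m$, which magnifies the small gap in energy exponentially in $m$. Playing
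high powers of an operator against Bernstein's inequality is a device of
Pesenson \cite{Pes}. Here it yields the sharp constant.

\emph{The wave equation.} One preliminary point is that a sampling set cannot
cluster. For this we use finite propagation speed in the manner of Cheeger,
Gromov and Taylor \cite{CGT}.

The only analytic results that we quote, apart from basic functional analysis,
are the Sobolev embedding and the regularity estimate \eqref{eq:reg}.

\medskip
Section~2 contains three lemmas. Section~3 states a density theorem for a
single cube, and Section~4 proves it. In Section~5 we average over the position
of the cube to obtain Theorem~B and Corollary~C. The standard energy argument
for the wave equation is recalled in the appendix.

\section{Preliminaries}

\subsection{Notation}
Let $B_r(x)$ be the open ball of radius $r$ and $Q_\ell(x)$ the open
axis-parallel cube of side $\ell$, both centered at $x$, and let $B_r=B_r(0)$.
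For matrices, $|\cdot|$ is the operator norm, and
$|\nabla a|=\sum_j|\partial_ja|$. The Sobolev norms are
$\|f\|_{\W m(U)}^2=\sum_{|\alpha|\le m}\|D^\alpha f\|_{L^2(U)}^2$, and we omit
$U$ if $U=\rd$.

We fix an integer $n$ with $2n>d/2+1$. The Sobolev embedding on a unit cube $U$
gives $\sup_U(|f|+|\nabla f|)\le C\|f\|_{\W{2n}(U)}$, so that
\begin{equation}\label{eq:sob}
\|f\|_\infty+\|\nabla f\|_\infty\le C\|f\|_{\W{2n}}.
\end{equation}
A set $S$ is \emph{relatively separated} if $\sup_x\#(S\cap B_1(x))<\infty$.
For such a set, summation over a tiling by unit cubes gives
\begin{equation}\label{eq:trace}
\|f|_S\|_{\ell^2}\le C\|f\|_{\W{2n}}.
\end{equation}

Constants $C$ depend only on $d,a,\Omega$ and $S$. Constants $C_m$ may also
depend on an exponent $m$ and on the parameter $q$ of
Section~\ref{sec:freeze}. Neither kind depends on the size or the position of
a cube.

\subsection{The Paley-Wiener space}\label{sec:pw}
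\textbf{Convention.} Throughout, $a\in C_b^\infty(\rd,\mathbb C^{d\times d})$
is Hermitian and positive definite, and $a(x)\xi\cdot\xi\ge\theta|\xi|^2$ for
some $\theta>0$ and all $x,\xi\in\rd$. Slow oscillation is not used before
Section~5. We abbreviate $H=H_a$ and $P=\chi_{[0,\Omega]}(H)$.

By standard elliptic theory \cite{Agm,Shu}, $H$ is self-adjoint and
non-negative on $\W2$, the domain of $H^m$ is $\W{2m}$, and
\begin{equation}\label{eq:reg}
\|f\|_{\W{2m}}\le C_m\big(\|f\|_2+\|H^mf\|_2\big),\qquad f\in\W{2m},\
m\in\mathbb N.
\end{equation}

\begin{lem}\label{lem:power}
Let $m\ge n$.

(i) If $f\in\PW(H)$, then $\|H^mf\|_2\le\Omega^m\|f\|_2$ and
$\|f\|_{\W{2m}}\le C_m\|f\|_2$. In particular, $f$ is smooth.

(ii) If $f\in\W{2m}$, then $\|f-Pf\|_{\W{2n}}\le C\,\Omega^{-m}\|H^mf\|_2$,
with $C$ independent of $m$.
\end{lem}

\begin{proof}
Part (i) follows from the spectral theorem and \eqref{eq:reg}. For (ii), apply
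\eqref{eq:reg} with exponent $n$ to $f-Pf$, and use the spectral theorem with
the inequalities $1\le\Omega^{-m}t^m$ and $t^n\le\Omega^{n-m}t^m$, valid for
$t>\Omega$.
\end{proof}

\begin{rem*}
For real $\xi$ we have $a\xi\cdot\xi=(\re a)\xi\cdot\xi$, where the real part
is taken entrywise. This is why $\re a$ occurs in $\nu$. The constant symbols
$\left(\begin{smallmatrix}1&it\\-it&1\end{smallmatrix}\right)$, $0\le t<1$,
have determinant $1-t^2$, and all of them give $H_a=-\Delta$. With $\det a$ in
place of $\det\re a$, Theorem~B(i) would therefore fail for any sampling
lattice once $t$ is close to $1$. Part (ii) with $\det a$ follows from our
version, since $\det a\le\det\re a$.
\end{rem*}

\subsection{Sampling and interpolation}

\begin{lem}\label{lem:sep}
(i) A set of stable sampling for $\PW(H)$ is relatively separated.

(ii) A set of interpolation $S$ for $\PW(H)$ is relatively separated, and there
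is a bounded linear map $E\colon\ell^2(S)\to\PW(H)$ with $(Ec)|_S=c$.
\end{lem}

\begin{proof}
(i) By the upper bound in \eqref{eq:samp}, it suffices to find for each $x$ a
function $f\in\PW(H)$ with $|f|\ge1/2$ on $B_1(x)$ and $\|f\|_2\le C$.

Fix $\psi\in C_c^\infty(\rd)$ with $\psi=1$ on $B_2$. For $R\ge1$ put
$\psi_R=\psi((\cdot-x)/R)$ and $u(t)=\cos(t\sqrt H)\psi_R$. The contraction
$\cos(t\sqrt H)$ commutes with $H$, so \eqref{eq:sob} and \eqref{eq:reg} give
$\|u(t)\|_\infty\le C\|u(t)\|_{\W{2n}}\le CR^{d/2}$ for all $t$. Waves travel
with speed at most $v=\sup|a|^{1/2}$, hence
\begin{equation}\label{eq:speed}
u(t)=1\quad\text{on }B_R(x)\quad\text{for }|t|\le R/v
\end{equation}
(see the appendix). Fix an even $F\in C_c^\infty(-\sqrt\Omega,\sqrt\Omega)$
with $F(0)=1$. Then $F(\tau)=\int w(t)\cos(t\tau)\,dt$ for a Schwartz function
$w$ with $\int w=1$. The function
\[
f=F(\sqrt H)\psi_R=\int_\R w(t)u(t)\,dt
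\]
belongs to $\PW(H)$, and $\|f\|_2\le CR^{d/2}$. On $B_1(x)$ we obtain from
\eqref{eq:speed} that
\[
|f-1|\le CR^{d/2}\int_{|t|>R/v}|w(t)|\,dt.
\]
This is at most $1/2$ for a large $R$ that does not depend on $x$.

(ii) Point evaluations are continuous on $\PW(H)$ by \eqref{eq:sob} and
Lemma~\ref{lem:power}(i). Let $Ec$ be the unique interpolant of $c$ that is
orthogonal to the closed subspace $\{f\in\PW(H):f|_S=0\}$. The map $E$ is
linear and has closed graph, so it is bounded. If $s\ne s'$ are in $S$ and $f$
is the image under $E$ of the unit vector at $s$, then
$1=|f(s)-f(s')|\le\|\nabla f\|_\infty|s-s'|\le C|s-s'|$.
\end{proof}

\subsection{Freezing the symbol}\label{sec:freeze}
We measure the oscillation of $a$ near $y$ by
\[
\omega_L(y)=\sup_{x\in Q_{2L}(y)}|a(x)-a(y)|.
\]
Fix $q\in(1,2)$ and $\varphi_0\in C_c^\infty(Q_q(0))$ with
$0\le\varphi_0\le1$ and $\varphi_0=1$ on $Q_1(0)$. For $L\ge1$ and $y\in\rd$
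we write
\begin{equation}\label{eq:setup}
Q=Q_L(y),\qquad Q'=Q_{qL}(y),\qquad
\varphi=\varphi_0\Big(\frac{\cdot-y}{L}\Big),\qquad b=a(y).
\end{equation}
Thus $\varphi=1$ on $Q$, the support of $\varphi$ lies in $Q'$, and $H_b$ has
constant coefficients.

\begin{lem}\label{lem:freeze}
Let $m\in\mathbb N$ and $\eta>0$. For every sufficiently large $L$ there is a
$\delta>0$ such that, whenever $\omega_L(y)\le\delta$, all
$u\in C^\infty(\rd)$ satisfy
\begin{equation}\label{eq:freeze}
\|H^m(\varphi u)-\varphi H_b^mu\|_2+\|H_b^m(\varphi u)-\varphi H^mu\|_2
\le\eta\,\|u\|_{\W{2m}(Q')}.
\end{equation}
\end{lem}

\begin{proof}
The two differences are
\[
[H^m,\varphi]u+\varphi(H^m-H_b^m)u\qquad\text{and}\qquad
[H_b^m,\varphi]u-\varphi(H^m-H_b^m)u.
\]
Every term of the commutators contains a derivative of $\varphi$, so their
coefficients are supported in $Q'$ and bounded by $C_m/L$. The coefficients of
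$H^m$ are fixed polynomials in the entries of $a$ and their derivatives of
order less than $2m$. Hence the left side of \eqref{eq:freeze} is at most
\[
C_m\big(L^{-1}+\|a-b\|_{C^{2m-1}(Q')}\big)\|u\|_{\W{2m}(Q')}.
\]
Take any $L$ with $C_m/L\le\eta/2$. On the closure of $Q_{2L}(0)$ the functions
$a(y+\cdot)-a(y)$, $y\in\rd$, are bounded in $C^{2m}$. By the Arzel\`a-Ascoli
theorem, any sequence of them that tends to zero uniformly also tends to zero
in $C^{2m-1}$. So there is a $\delta>0$ such that $\omega_L(y)\le\delta$
implies $C_m\|a-b\|_{C^{2m-1}(Q')}\le\eta/2$.
\end{proof}

\section{Statement of the Local Density Theorem}

For a value $b=a(y)$ of the symbol let
$\Sigma_\lambda^b=\{\xi\in\rd:b\xi\cdot\xi\le\lambda\}$, and put
\[
\rho(y)=\frac{|\Sigma_\Omega^{a(y)}|}{(2\pi)^d}=\gamma\,(\det\re a(y))^{-1/2}.
\]
The function $\rho$ is bounded above and away from zero, and
$\rho(y)\,dy=\gamma\,d\nu(y)$. The following theorem says that $\rho(y)$ is the
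critical density on a large cube where the symbol is almost constant.

\begin{thm}\label{thm:local}
Let $0<\varepsilon<1$.

(i) If $S$ is a set of stable sampling for $\PW(H)$, there are $\ell,\delta>0$
such that
\[
\#(S\cap Q_\ell(y))\ge(1-\varepsilon)\rho(y)\,\ell^d\qquad
\text{whenever }\omega_\ell(y)\le\delta.
\]

(ii) If $S$ is a set of interpolation for $\PW(H)$, there are $\ell,\delta>0$
such that
\[
\#(S\cap Q_\ell(y))\le(1+\varepsilon)\rho(y)\,\ell^d\qquad
\text{whenever }\omega_\ell(y)\le\delta.
\]
\end{thm}

\section{Proof of the Local Density Theorem}

Choose $q\in(1,2)$ with $q^{2d+1}\le1+\varepsilon$, and use the notation
\eqref{eq:setup}. We compare $S$ with the spaces
\[
V(\ell,\lambda)=\operatorname{span}\Big\{e^{i\xi\cdot x}:
\xi\in\tfrac{2\pi}{\ell}\mathbb Z^d\cap\Sigma_\lambda^b\Big\}.
\]
These exponentials are orthogonal on every cube $Q_\ell(z)$, and
$H_be^{i\xi\cdot x}=(b\xi\cdot\xi)e^{i\xi\cdot x}$. For fixed $\lambda>0$ we
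have, uniformly in $y$,
\begin{equation}\label{eq:dim}
\dim V(\ell,\lambda)=(\lambda/\Omega)^{d/2}\rho(y)\,\ell^d\,
\big(1+O(1/\ell)\big).
\end{equation}
Indeed, $(b\xi\cdot\xi)^{1/2}$ is a norm bounded by $C|\xi|$. The union of the
cubes of side $2\pi/\ell$ centered at the lattice points of $\Sigma_\lambda^b$
therefore lies between two dilates $(1\pm O(1/\ell))\Sigma_\lambda^b$.

In Steps 1 and 2 we assume that \eqref{eq:freeze} holds for some $m\ge n$ and
$\eta>0$. We show that a wrong number of points forces the inequality
\begin{equation}\label{eq:absurd}
1\le Cq^{-2m}+C_m\eta.
\end{equation}
By Lemma~\ref{lem:sep}, the estimate \eqref{eq:trace} is available in both
steps.

\medskip
\textbf{Step 1: Sampling.} Let $S$ be a set of stable sampling, and suppose
that
\begin{equation}\label{eq:few}
\#(S\cap Q')<\dim V(L,q^{-2}\Omega).
\end{equation}
Then some $p\in V(L,q^{-2}\Omega)$ with $\|p\|_{L^2(Q)}=1$ vanishes on
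$S\cap Q'$. The function $f=\varphi p$ vanishes on all of $S$, and
$\|f\|_2\ge1$.

The cube $Q'$ lies in a union of $2^d$ period cells of $p$, and the frequencies
of $p$ satisfy $|\xi|^2\le\Omega/\theta$. Parseval's identity thus gives
$\|H_b^mp\|_{L^2(Q')}\le2^{d/2}(q^{-2}\Omega)^m$ and
$\|p\|_{\W{2m}(Q')}\le C_m$. By \eqref{eq:freeze},
\[
\|H^mf\|_2\le2^{d/2}q^{-2m}\Omega^m+C_m\eta.
\]
Put $g=f-Pf$. Since $Pf=-g$ on $S$, the lower bound in \eqref{eq:samp},
then \eqref{eq:trace} and Lemma~\ref{lem:power}(ii), yield
\begin{align*}
1\le\|Pf\|_2+\|g\|_2&\le A^{-1/2}\|g|_S\|_{\ell^2}+\|g\|_2
\le C\|g\|_{\W{2n}}\\
&\le C\,\Omega^{-m}\|H^mf\|_2\le Cq^{-2m}+C_m\eta.
\end{align*}

\medskip
\textbf{Step 2: Interpolation.} Let $S$ be a set of interpolation, and suppose
that
\begin{equation}\label{eq:many}
\#(S\cap Q)>\dim V(qL,q^2\Omega).
\end{equation}
Consider sequences $c\in\ell^2(S)$ supported in $S\cap Q$. The requirement that
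$\varphi\,Ec$ be orthogonal to $V(qL,q^2\Omega)$ in $L^2(Q')$ consists of fewer
linear equations than there are unknowns. So it has a solution with
$\|c\|_{\ell^2}=1$. Put $f=Ec$ and $g=\varphi f$. Then $\|f\|_2\le C$, and
$g=c$ on $S\cap Q$.

Expand $g\in C_c^\infty(Q')$ in a Fourier series on $Q'$. Only frequencies with
$b\xi\cdot\xi>q^2\Omega$ occur, and for these
\[
(1+|\xi|^2)^n\le(\Omega^{-1}+\theta^{-1})^n(b\xi\cdot\xi)^n
\le C(q^2\Omega)^{-m}(b\xi\cdot\xi)^m.
\]
Using in turn \eqref{eq:trace}, Parseval's identity, \eqref{eq:freeze} and
Lemma~\ref{lem:power}(i), we find
\begin{align*}
1\le\|g|_S\|_{\ell^2}&\le C\|g\|_{\W{2n}}
\le C(q^2\Omega)^{-m}\|H_b^mg\|_2\\
&\le C(q^2\Omega)^{-m}\big(\|H^mf\|_2+\eta\|f\|_{\W{2m}}\big)
\le Cq^{-2m}+C_m\eta.
\end{align*}

\medskip
\textbf{Step 3: Choice of the parameters.} In \eqref{eq:absurd}, $C$ does not
depend on $m$, and neither constant depends on $\eta$, $L$ or $y$. Choose
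$m\ge n$ with $Cq^{-2m}<1/2$, and then $\eta$ with $C_m\eta<1/2$, so that
\eqref{eq:absurd} is false. Next choose $L$ large enough for
Lemma~\ref{lem:freeze}, and so large that the last factor in \eqref{eq:dim}
lies between $q^{-1}$ and $q$ for both spaces used above. Finally take
$\delta$ from Lemma~\ref{lem:freeze}.

Let $\omega_L(y)\le\delta$. For a set of stable sampling \eqref{eq:few} is now
impossible, so
\[
\#(S\cap Q_{qL}(y))\ge q^{-d-1}\rho(y)L^d\ge(1-\varepsilon)\rho(y)(qL)^d.
\]
Since $\omega_L\le\omega_{qL}$, this is (i) with $\ell=qL$. For a set of
interpolation \eqref{eq:many} is impossible, so
\[
\#(S\cap Q_L(y))\le q^{d+1}\rho(y)(qL)^d\le(1+\varepsilon)\rho(y)L^d.
\]
This is (ii) with $\ell=L$. \qed

\section{Geometric Beurling Densities}

\begin{proof}[Proof of Theorem~B]
Given $\varepsilon\in(0,1)$, take $\ell$ and $\delta$ from
Theorem~\ref{thm:local}, and put
\[
N(y)=\ell^{-d}\,\#(S\cap Q_\ell(y)),\qquad
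Z=\{y\in\rd:\omega_\ell(y)>\delta\}.
\]
The function $N$ is bounded by Lemma~\ref{lem:sep}. All error terms below are
uniform in $x$ as $r\to\infty$. Since $N=\ell^{-d}\sum_{s\in S}\chi_{Q_\ell(s)}$,
we have, with $h=\sqrt d\,\ell$,
\[
\int_{B_{r-h}(x)}N\le\#(S\cap B_r(x))\le\int_{B_{r+h}(x)}N.
\]
Hence $\#(S\cap B_r(x))=\int_{B_r(x)}N+O(r^{d-1})$. Because $\nabla a$ vanishes
at infinity, the set $Z$ is bounded, and in particular
\begin{equation}\label{eq:Z}
|Z\cap B_r(x)|=o(r^d).
\end{equation}
Outside $Z$ we have $N\ge(1-\varepsilon)\rho$ in case (i) and
$N\le(1+\varepsilon)\rho$ in case (ii). As $N$ and $\rho$ are bounded, it
follows that
\begin{align*}
\#(S\cap B_r(x))&\ge(1-\varepsilon)\,\gamma\,\nu(B_r(x))-o(r^d)
&&\text{in case (i),}\\
\#(S\cap B_r(x))&\le(1+\varepsilon)\,\gamma\,\nu(B_r(x))+o(r^d)
&&\text{in case (ii).}
\end{align*}
Divide by $\nu(B_r(x))\ge r^d/C$, let $r\to\infty$, and then let
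$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Slow oscillation was used only to obtain \eqref{eq:Z}. If $y\in Z$, then
$|\nabla a|\ge\delta/\ell$ at some point of $Q_{2\ell}(y)$. Since $\nabla a$ is
Lipschitz, $\int_{Q_{3\ell}(y)}|\nabla a|\ge\delta'$ for some $\delta'>0$
independent of $y$. Integration over $y\in Z\cap B_r(x)$ gives
\[
\delta'\,|Z\cap B_r(x)|\le(3\ell)^d\int_{B_{r+3h}(x)}|\nabla a|,
\]
so \eqref{eq:mean} implies \eqref{eq:Z}.
\end{proof}

\begin{example}
(i) \emph{Symbols with a limit.} If $a(x)\to b$ as $|x|\to\infty$, then $Z$ is
bounded and $\nu(B_r(x))/|B_r|\to(\det\re b)^{-1/2}$ uniformly in $x$. The
critical value of $D^\pm(S)$ is thus $|\Sigma_\Omega^b|/(2\pi)^d$. This is
\cite[Corollary~D]{GK}.

(ii) \emph{Variable bandwidth.} For $d=1$ we get $d\nu=a^{-1/2}dx$ and
$\gamma=\Omega^{1/2}/\pi$, the critical value in \cite[Corollary~E]{GK}.

(iii) \emph{An interface.} For $d\ge2$ the symbol $a(x)=(2+\tanh x_1)I$ is not
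slowly oscillating. It satisfies \eqref{eq:mean}, so Corollary~C applies.
\end{example}

\section{Outlook}

Since the proof avoids the reproducing kernel, it does not recover the
localization and the asymptotics of the kernel established in \cite{GK}. Nor do
we reprove the companion result \cite[Theorem~3.1]{GK}, where densities are
normalized by the diagonal of the kernel and the symbol is subject to a
spectral hypothesis on its limit operators. For periodic symbols one might try
to repeat Section~4 with Bloch waves in place of exponentials. We have not
carried this out.

\appendix
\section{Finite propagation speed}

We include the usual proof of \eqref{eq:speed}, to show that it covers complex
Hermitian symbols. Since $\psi_R$ lies in the domain of every power of $H$, the
function $u=\cos(t\sqrt H)\psi_R$ is smooth in time and space by
\eqref{eq:reg}. It solves $u_{tt}=\dv(a\nabla u)$ with $u(0)=\psi_R$ and
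$u_t(0)=0$. The energy density
$e=|u_t|^2+a\nabla u\cdot\overline{\nabla u}\ge|u_t|^2$ satisfies
\[
\partial_te=2\re\dv(\overline{u_t}\,a\nabla u),\qquad
2|\overline{u_t}\,a\nabla u|\le v\,e,
\]
where the inequality follows from
$|a\zeta|^2\le v^2\,a\zeta\cdot\overline\zeta$ for $\zeta\in\mathbb C^d$. By
the divergence theorem, $\int_{B_{2R-vt}(x)}e$ is non-increasing for
$0\le t<2R/v$. It is zero at $t=0$, because $\psi_R=1$ on $B_{2R}(x)$. Thus
$u_t=0$, and so $u=1$, on $B_{2R-vt}(x)$ for these $t$. As $u$ is even in $t$,
\eqref{eq:speed} follows.

\end{document}
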